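\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage[T1]{fontenc}

\title{Succinct Posets Without Flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Munro and Nicholson proved that every poset on $n$ elements can be
stored in $n^2/4 + O((n^2 \lg\lg n)/\lg n)$ bits so that two elements
can be compared in constant time. We give a short, self-contained
proof of this theorem, including its lower order term. We reorder the
elements greedily, cut the rows of the triangular comparability matrix
into short strings, and leave out the strings that are all zeros or
all ones. A charging argument shows that at most about half of the
triangle is left, and a query reads one entry of it. The same ordering
also works for the transitive reduction.
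\end{abstract}

\section{Introduction}

A partially ordered set, or \emph{poset}, on $n$ elements is described
by a linear extension together with one bit for each pair of elements,
which is about $n^2/2$ bits in all. Kleitman and
Rothschild~\cite{KR75} proved that there are only $2^{n^2/4+O(n)}$
such posets, so about half of these bits are redundant. Munro and
Nicholson~\cite{MN16} showed that the redundant half can be dispensed
with while keeping constant query time. In other words, posets admit a
\emph{succinct data structure}.

Our aim is to give a simpler proof of their theorem. We fix notation
in Section~\ref{sec:def} and review the known constructions in
Section~\ref{sec:prev}. Section~\ref{sec:results} states the results
and explains what is new, and Section~\ref{sec:ds} contains the whole
proof of the main theorem.

\section{Definitions\label{sec:def}}

Let $P=(S,\preceq)$ be a poset with $|S|=n$. A \emph{precedence query}
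asks whether $a\preceq b$ for given $a,b\in S$. When $a\preceq b$ and
$a\ne b$ we write $a\prec b$, and say that $a$ is \emph{below} $b$ and
$b$ is \emph{above} $a$. Two elements are \emph{comparable} if one is
below the other. A \emph{linear extension} is a listing of $S$ in
which each element comes after everything below it. The
\emph{transitive reduction} is the graph on $S$ with an edge $(a,b)$
whenever $a\prec b$ and no $c$ satisfies $a\prec c\prec b$.

A \emph{biclique} is a pair $(D,U)$ of subsets of $S$ such that
$d\prec u$ for all $d\in D$ and $u\in U$. Its two sides are
necessarily disjoint. An element $w\notin B$ \emph{splits} a set $B$
if it is comparable to some, but not all, of the elements of $B$. A
bit string is \emph{mixed} if it contains both a $0$ and a $1$. We
write $\lg$ for $\log_2$.

\section{Previous work\label{sec:prev}}

The construction of Munro and Nicholson~\cite{MN16}, which we describe
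as it appears in the arXiv version, has two phases. The first
partitions the poset into antichains by height and \emph{flattens} it,
merging antichains until $O(\lg n)$ remain. The second deletes
bicliques lying in two consecutive antichains, found by a theorem of
Mubayi and Tur\'an~\cite{MT10}. When all consecutive pairs of
antichains are sparse, it merges two of them and stores the edges
between them in an entropy-compressed bit sequence~\cite{RRR02}. Each
phase has its own index, and a query to the second phase is resolved
by a nine-way case analysis of the history of merges and deletions.

Later constructions distribute the representation among labels of the
elements. Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ20} obtain
labels of $n/3+o(n)$ bits, or alternatively of $n/4+o(n)$ bits on
average. They describe flattening more directly, but keep both phases.
Bonamy, Esperet, Groenland and Scott~\cite{BEGS21} obtain labels of
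$n/4+o(n)$ bits in two ways, one using the regularity lemma and one
elementary. With constant query time, their elementary scheme takes
$n^2/4+O(n^2(\lg\lg n)^2/\lg^{1/4}n)$ bits in total, which is a weaker
bound than that of~\cite{MN16}. They reach a smaller lower order term
when slower queries are allowed.

\section{Our Results\label{sec:results}}

We work on a word-RAM with words of $\Theta(\lg n)$ bits, and identify
$S$ with $\{1,\dots,n\}$. We give a new proof of the following theorem.

\begin{theorem}[Munro and Nicholson~\cite{MN16}]\label{thm:main}
Every poset on $n$ elements can be stored in
$n^2/4+O((n^2\lg\lg n)/\lg n)$ bits so that precedence queries take
$O(1)$ time.
\end{theorem}

The construction is deterministic and takes polynomial time. A small
change, given in Section~\ref{sec:remark}, proves the companion result.

\begin{theorem}[Munro and Nicholson~\cite{MN16}]\label{thm:tr}
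The transitive reduction of a poset on $n$ elements can be stored in
$n^2/4+O((n^2\lg\lg n)/\lg n)$ bits so that testing for an edge takes
$O(1)$ time.
\end{theorem}

As noted in~\cite{MN16}, Theorem~\ref{thm:main} extends to
reachability in any directed graph: store the poset of its strongly
connected components, and the component of each vertex.

\paragraph{Overview of the data structure:}
We keep the central idea of~\cite{MN16}, which is to delete small
bicliques $(D,U)$ one after another and let transitivity halve the
cost of describing how the other elements relate to them. This saving
can fail for an element $w$ with $d\prec w\prec u$ for some $d\in D$
and $u\in U$. The antichains, flattening and merging of~\cite{MN16}
serve to ensure that there is no such $w$.

The new step is to allow these elements and count them. We choose $U$
among the earliest elements that have many elements below them. An
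offending $w$ is then either one of these few candidates, or it has
few elements below it and is about to lose one. Neither can happen
often. As a result the order relation is never modified, all pairs are
stored in a single table, and a query need not know how the bicliques
were found.

The remaining ingredients are standard, and we prove what we use.
Lemma~\ref{lem:store} is a crude form of block coding
(cf.~\cite{RRR02}) with a rank directory in the style of
Jacobson~\cite{J89}. Lemma~\ref{lem:biclique} is a greedy version of
the averaging argument of K\H{o}v\'ari, S\'os and
Tur\'an~\cite{KST54}. Recovering precedence from comparability and a
linear extension is also done in~\cite{BEGS21,DGJ20}.

\section{Succinct Data Structure\label{sec:ds}}

Let $q=\lfloor \lg n/(4\lg\lg n)\rfloor$. We may assume that $n$ is
large enough that $q\ge3$, and we have
$q^{4q}\le(\lg n)^{4q}\le n$. Keeping $q$ fixed, add fewer than $2q^2$
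isolated elements so that $2q^2$ divides $n$. This changes the space
bound by a negligible $O(nq^2)$ bits. Set
\[
  t=n/q^2,\qquad\text{so that}\qquad t\ge q^{4q-2}\ge q^{3q+1}.
\]
Finally, fix any linear extension $\mathcal L$ of $P$.

\subsection{Preliminary Data Structures}

\begin{lemma}\label{lem:store}
A list of $N\le n^2$ strings of $q$ bits each, of which $K$ are mixed,
can be stored in $qK+O(N+n)$ bits so that any bit of any string can be
read in $O(1)$ time.
\end{lemma}

\begin{proof}
Store the mixed strings, in order, in an array of $qK$ bits. Also
store the first bit of every string, and a sequence $M$ of $N$ bits
marking the mixed ones. An unmarked string is determined by its first
bit. If string $k$ is marked, then its index in the array is the
number of ones in $M[1..k]$. To obtain this number, cut $M$ into
pieces of $\lceil(\lg n)/2\rceil$ bits. Store the number of ones
before each piece, and a table giving the number of ones in every
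prefix of every possible piece. These take $O(N+n)$ bits, and the
index is the sum of two lookups. \qed
\end{proof}

\subsection{Peeling a Poset}

We partition $S$ into \emph{blocks} of $q$ elements by deleting two
blocks at a time. The next lemma supplies the bicliques.

\begin{lemma}\label{lem:biclique}
Let $X\subseteq R\subseteq S$, where $|X|=t$ and every element of $X$
is above at least $t$ elements of $R$. Then there is a biclique
$(D,U)$ with $D\subseteq R$, $U\subseteq X$ and $|D|=|U|=q$.
\end{lemma}

\begin{proof}
Start with $D=\emptyset$ and $Y=X$, and repeat the following step $q$
times. Each element of $Y$ is above at least $t-q\ge t/2$ of the at
most $n$ elements of $R\setminus D$. By averaging, some
$d\in R\setminus D$ is below at least $|Y|\,t/(2n)\ge|Y|/q^3$ elements
of $Y$. Add $d$ to $D$, and keep in $Y$ only the elements above $d$.
At the end $|Y|\ge t/q^{3q}\ge q$, and any $q$ elements of $Y$ can
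serve as $U$. \qed
\end{proof}

\begin{algorithm}
\renewcommand{\thealgorithm}{}
\caption{$\textsc{Peel}(P,\mathcal L)$: the words ``first'' and
  ``next'' refer to $\mathcal L$.}
\begin{algorithmic}[1]
\STATE $R\leftarrow S$
\WHILE{$R\neq\emptyset$}
  \STATE Call $x\in R$ \emph{heavy} if it is above at least $t$
  elements of $R$, and \emph{light} otherwise
  \STATE Let $X$ be the first $t$ heavy elements, or all of them if
  there are fewer than $t$
  \IF{$|X|=t$}
    \STATE (\emph{Dense case}) Let $(D,U)$ be the biclique given by
    Lemma~\ref{lem:biclique}
  \ELSE
    \STATE (\emph{Sparse case}) Let $D$ be the first $q$ elements of
    $R$, and $U$ the next $q$
  \ENDIF
  \STATE Output the blocks $D$ and $U$, and delete their elements from $R$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

An iteration of \textsc{Peel} is called a \emph{round}. Each round
deletes exactly $2q$ elements, so there are $n/(2q)$ rounds. An
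element \emph{survives} a round if it is still in $R$ afterwards. An
\emph{exception} is a pair consisting of a round and a survivor of it
that splits both of the blocks output in that round.

\begin{lemma}[Key Lemma]\label{lem:key}
There are at most $2nt$ exceptions.
\end{lemma}

\begin{proof}
Suppose that $w$ survives a round and splits both $D$ and $U$. In
particular, $w$ is comparable to some $d\in D$ and some $u\in U$. We
claim that, in this round,
\begin{equation}\label{eq:claim}
  d\prec w,\qquad\text{and $w$ is either light or in $X$.}
\end{equation}
In the sparse case, $d\prec w$ because $d$ comes before $w$ in
$\mathcal L$, and $X$ contains every heavy element. In the dense case,
$w\prec d$ would put $w$ below all of $U$, and $u\prec w$ would put
$w$ above all of $D$. Since $w$ splits both blocks, we must have
$d\prec w\prec u$. Thus $w$ comes before $u\in X$ in $\mathcal L$, so
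if $w$ is heavy then it too is among the first $t$ heavy elements.
This proves~\eqref{eq:claim}.

Each round has at most $t$ exceptions with $w\in X$, giving at most
$nt$ in all. Now fix $w$, and consider its exceptions in rounds where
it is light. At the start of the first of these rounds, fewer than $t$
elements of $R$ are below $w$. By~\eqref{eq:claim}, each of these
rounds deletes at least one of them. So $w$ has fewer than $t$ such
exceptions, and summing over $w$ gives at most $nt$ more. \qed
\end{proof}

\subsection{Compressing Peeled Posets}

For each element $w$ and each block $B$ we define a string $W[w,B]$ of
$q$ bits. If $w$ was deleted in an earlier round than $B$, the string
is all zeros. Otherwise, its $j$-th bit is $1$ exactly when $w$ is
comparable to the $j$-th element of $B$.

\begin{proof}[of Theorem~\ref{thm:main}]
Number the blocks in the order in which they were output, and store
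the $N=n^2/q$ strings of $W$, row by row, using Lemma~\ref{lem:store}.
With $O(n\lg n)$ further bits, record for each element its position in
$\mathcal L$, the number of its block, and its position in that block.

To decide whether $a\preceq b$, answer ``yes'' if $a=b$, and ``no'' if
$b$ comes before $a$ in $\mathcal L$. Otherwise $a\preceq b$ holds
exactly when $a$ and $b$ are comparable. Write $\{a,b\}=\{v,w\}$, where
the block $B$ of $v$ was output no later than the block of $w$. The
answer is the bit for $v$ in $W[w,B]$, which we read in $O(1)$ time.

It remains to count the mixed strings. If $W[w,B]$ is mixed, then
either $w$ was deleted in the same round as $B$, which accounts for at
most $2n$ strings, or $w$ survived that round and splits $B$. Round
$i$ has $n-2qi$ survivors. Each splits at most one of the round's two
blocks, except that an exception adds one more. By
Lemma~\ref{lem:key}, the number of mixed strings is therefore
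\[
  K\;\le\;2n+\sum_{i=1}^{n/(2q)}(n-2qi)+2nt
   \;\le\;2n+\frac{n^2}{4q}+\frac{2n^2}{q^2}.
\]
Hence the number of bits used is
\[
  qK+O(N+n\lg n)\;\le\;\frac{n^2}{4}+O\!\left(\frac{n^2}{q}\right)
  \;=\;\frac{n^2}{4}+O\!\left(\frac{n^2\lg\lg n}{\lg n}\right),
\]
as required. \qed
\end{proof}

\section{Concluding remarks\label{sec:remark}}

We have shown that a suitable ordering of the elements is enough to
make the triangular comparability matrix of a poset succinct, under a
coding that only omits constant strings.

The same blocks prove Theorem~\ref{thm:tr}. Run \textsc{Peel}
unchanged, but in the definitions of splitting and of $W$, and in the
query, replace ``comparable'' by ``joined by an edge of the transitive
reduction, in either direction''. Joined elements are comparable, so
only the dense case of~\eqref{eq:claim} needs to be checked again.
There $w$ is joined to some $d\in D$ and some $u\in U$. If $w\prec d$,
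then $w\prec d\prec u$, so $w$ would not be joined to $u$. If
$u\prec w$, then $d\prec u\prec w$, so $w$ would not be joined to $d$.
Hence $d\prec w\prec u$ once more, and the rest of the proof is
identical.

The lower order term is governed by the block size, since we spend a
constant number of extra bits on each string of length $q$. We do not
know whether it can be reduced to $O(n^{2-\varepsilon})$, for some
$\varepsilon>0$, while keeping constant query time.

\end{document}
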